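\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[left=2.7cm,right=2.7cm,top=3cm,bottom=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\n}{\nabla}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\vf}{\varphi}
\newcommand{\Om}{\Omega}
\newcommand{\ho}{H^\circ}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}

\title[Stable solutions of anisotropic equations]{H\"older regularity of stable solutions to anisotropic $p$-Laplace equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
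We study stable solutions of the Finsler $p$-Laplace equation, for an arbitrary smooth uniformly convex norm and an arbitrary nonnegative nondecreasing nonlinearity. We prove an interior H\"older estimate, independent of the nonlinearity, when $n\le p+4-\frac{4}{n-1}$. For the Finsler Laplacian this means $n\le5$. The estimate fails for every norm when $n\ge p+4+\frac4{p-1}$. This determines the optimal range of dimensions for a set of exponents $p$ of asymptotic density one.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{intro}

This paper is about the boundedness of stable equilibria of reaction-diffusion processes in an anisotropic medium. For isotropic diffusion the question goes back to the Gelfand problem of combustion theory and to the problems of Brezis \cite{Br} on extremal solutions. Its answer depends on the dimension but not on the reaction term. Our aim is to understand to what extent it is also independent of the anisotropy.

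Let $n\ge2$ and $p>1$, and let $\Om\subset\R^n$ be open. The critical points of the energy
\[
I(u)=\int_\Om\Big[\frac1pH(\n u)^p-F(u)\Big]dx,\qquad F'=f,
\]
are the weak solutions of
\begin{equation}\label{eq}
-\Delta_p^Hu:=-\Div a(\n u)=f(u),\qquad a(\xi):=H(\xi)^{p-1}\n H(\xi).
\end{equation}
Our standing assumptions on $H$ and $f$ are these:
\begin{itemize}
\item[(i)] $H\in C^{3,\beta}_{loc}(\R^n\setminus\{0\})$, with $\beta\in(0,1)$, is positive, even and homogeneous of degree one;
\item[(ii)] $\la D^2H(\xi)z,z\ra>0$ whenever $\xi\neq0$ and $0\ne z\in\n H(\xi)^\perp$;
\item[(iii)] $f\in C^1(\R)$ is nonnegative and nondecreasing.
\end{itemize}
We do not require $H$ to be close to a Euclidean norm, nor $f$ to be convex or to satisfy any growth condition.

Since we look for a priori estimates, by a \emph{solution} we mean a weak solution $u\in C^1(\Om)$. Every locally bounded weak solution is of this kind, and is of class $C^2$ away from the critical set $Z=\{\n u=0\}$; see \cite{DB,To,CFV}. We call $u$ \emph{stable} if
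\begin{equation}\label{stab}
\int_\Om f'(u)\vf^2\le\int_\Om\la Da(\n u)\n\vf,\n\vf\ra
\end{equation}
for all Lipschitz functions $\vf$ with compact support in $\Om\setminus Z$. The usual definitions of stability all imply this one.

Our main result, Theorem \ref{main}, says that stable solutions in the unit ball satisfy
\begin{equation}\label{holder}
\|u\|_{C^{\alpha}(\overline B_{1/2})}\le C\|u\|_{L^1(B_1)},
\end{equation}
with $\alpha>0$ and $C$ depending only on $n$, $p$ and $H$, provided that
\begin{equation}\label{range}
n=2\qquad\text{or}\qquad n\le p+4-\frac4{n-1}.
\end{equation}
In the other direction, for every $H$ the estimate is false when
\begin{equation}\label{bad}
n\ge p+\frac{4p}{p-1}=p+4+\frac4{p-1}.
\end{equation}
If $\dist(p,\mathbb Z)\ge\frac4{p-1}$, every dimension falls under \eqref{range} or \eqref{bad}, so the interior problem is completely solved, for all norms at once (Theorem \ref{optimal}). For the other exponents a gap may remain. It consists of at most one dimension if $p\ge9$. For $p=2$ we reach $n\le5$, and we do not decide the cases $6\le n\le9$. Regularity up to the boundary is not considered here.

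Let us compare this with what is known. For the Laplacian, Cabr\'e \cite{Ca} proved boundedness for general $f$ when $n\le4$, and Cabr\'e, Figalli, Ros-Oton and Serra \cite{CFRS} reached the optimal range $n\le 9$. For the Euclidean $p$-Laplacian, Castorina and Sanch\'on \cite{CS} obtained $n\le p+2$ for $p>2$. Miraglio \cite{Mi} then used Hardy inequalities on the level sets to obtain a range which, for $n\ge3$, is exactly \eqref{range} with strict inequality. Finally Cabr\'e, Miraglio and Sanch\'on \cite{CMS} proved \eqref{holder} for $f\ge0$, in the optimal range if $p\ge2$ and for $n<5p$ if $p<2$. Luo \cite{Lu} extended this to quadratic norms with variable coefficients. The proofs in \cite{CFRS,CMS} test stability with $\la x,\n u\ra$ times a radial weight. For a general norm this choice produces the term $\la x,\n u\ra\la\n\ho(x),\n H(\n u)\ra$, where $\ho$ is the dual norm. That term is nonnegative in the Euclidean case, but in general it has no sign. As far as we know, the available regularity results for stable solutions with non-quadratic norms concern model nonlinearities; see Li \cite{Li} and Fazly and Li \cite{FL} for $p=2$ and $f(u)=\lambda e^u$.

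We start from the geometric form of stability due to Sternberg and Zumbrun \cite{SZ}, which was extended to quasilinear equations in \cite{FSV} and to anisotropic ones by Sciunzi and Vuono \cite{SV}. In place of a radial weight we insert in it a power of
\[
P=\frac{p-1}{p}H(\n u)^p+F(u).
\]
This is the function behind the gradient bound of Modica \cite{Mo}; see \cite{CGS,CFV} for the quasilinear and anisotropic versions. Its gradient is controlled by the curvature terms in the stability inequality, with a constant that involves neither $f$ nor $H$. We obtain a Caccioppoli inequality for $P$, and from it the higher integrability of $\n u$ in every dimension (Section \ref{local}). This is enough when the inequality in \eqref{range} is strict. The case of equality, which includes $p=2$ and $n=5$, needs a further argument (Section \ref{border}). The H\"older estimate, its optimality and some applications are in Section \ref{final}.

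\section{Notation and some preliminary tools}\label{notation}

We write $B_r$ for a Euclidean ball of radius $r$, and balls appearing in the same formula are concentric. The letters $c$ and $C$ denote positive constants that depend only on $n$, $p$, $H$ and on the exponents in the statement at hand. They never depend on $f$. We set
\begin{equation}\label{exponents}
q=p-1,\qquad p'=\frac pq,\qquad b=\frac1p\sqrt{\frac{p-1}{n-1}},\qquad s_*=\frac{np(1+2b)}{n-2},
\end{equation}
with $s_*=+\infty$ if $n=2$. For $n\ge3$, the inequality $s_*\ge n$ can be rewritten as
\[
\Big(\sqrt q+\frac1{\sqrt{n-1}}\Big)^2\ge\frac{(n-2)^2}{n-1},\qquad\text{that is,}\qquad (p-1)(n-1)\ge(n-3)^2.
\]
Therefore \eqref{range} is equivalent to $s_*\ge n$.

Given a solution $u$, we put $v=H(\n u)$ and, on $\Om\setminus Z$,
\[
\nu=\n H(\n u),\qquad G=v\,D^2H(\n u),\qquad A=Da(\n u)=v^{p-2}(G+q\,\nu\otimes\nu).
\]
By (i) and (ii), we have $\la\nu,\n u\ra=v$, and $G$ is positive semidefinite with kernel $\R\n u$. Since $G$ and $\nu$ depend only on the direction of $\n u$, the norm defined by
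\[
|z|_*^2=\la Gz,z\ra+q\la\nu,z\ra^2
\]
satisfies $c|z|\le|z|_*\le C|z|$. On $Z$ we let $|z|_*=|z|$. We shall also use the monotonicity inequality (see \cite[Lemma 4.1]{CRS})
\begin{equation}\label{mono}
\la a(\xi)-a(\xi'),\xi-\xi'\ra\ge c\,(|\xi|+|\xi'|)^{p-2}|\xi-\xi'|^2 .
\end{equation}
The dual norm $\ho(x)=\max\{\la x,\xi\ra:H(\xi)\le1\}$ satisfies, for $x\ne0$,
\begin{equation}\label{dual}
H(\n\ho(x))=1,\qquad \n H(\n\ho(x))=\frac{x}{\ho(x)}.
\end{equation}

For $\overline B_r\subset\Om$ we define
\[
\Phi(r)=r\Big(\fint_{B_r}v^p\Big)^{1/p},\qquad m(r)=\min_{\overline B_r}u .
\]

\begin{remark}\label{scaling}\rm
If $u$ is a stable solution, $r,k>0$ and $l\in\R$, then $(u(x_0+rx)-l)/k$ is a stable solution for the nonlinearity $r^pk^{-q}f(kt+l)$, which again satisfies (iii). We use this freely to normalize.
\end{remark}

Three classical facts will be needed. For the first two, see \cite[Chapter 3]{HKM}.

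\begin{itemize}
\item[(T1)] If $w\in W^{1,p}(B_{2r})$ and $-\Delta^H_pw\le0$, then $\sup_{B_r}w\le C\big(\fint_{B_{2r}}w_+^\sigma\big)^{1/\sigma}$ for every $\sigma>0$.
\item[(T2)] There is $\sigma\in(0,p)$, depending only on $n,p,H$, such that every nonnegative $w\in W^{1,p}(B_{2r})$ with $-\Delta_p^Hw\ge0$ satisfies
\[
r\Big(\fint_{B_r}|\n w|^\sigma\Big)^{1/\sigma}\le C\inf_{B_r}w .
\]
Indeed, we may assume $\inf w>0$. It then suffices to combine, by H\"older's inequality, the weak Harnack inequality $(\fint_{B_r}w^{\sigma_0})^{1/\sigma_0}\le C\inf_{B_r}w$ and the logarithmic estimate $\fint_{B_r}|\n\log w|^p\le Cr^{-p}$.
\item[(T3)] Let $s>p$, and let $g\ge0$ be continuous in $\Om$. If $(\fint_{B_r}g^s)^{1/s}\le C(\fint_{B_{2r}}g^p)^{1/p}$ for all balls with $\overline B_{2r}\subset\Om$, then the same holds with $p$ replaced by any $\sigma\in(0,p)$, the new constant depending only on $C,n,s,p,\sigma$. See \cite{IN}.
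\end{itemize}

\section{Local integral estimates}\label{local}

In this section there is no restriction on the dimension. Let $u$ be a solution and $F$ any primitive of $f$. We set
\[
P=\frac qp\,v^p+F(u)\quad\text{in }\Om,\qquad
\mathcal R=\sum_{i,j=1}^nH_{ij}(\n u)\la A\n u_i,\n u_j\ra\quad\text{in }\Om\setminus Z.
\]
We begin with a pointwise bound, in which the value of the constant matters.

\begin{lemma}\label{pointwise}
In $\Om\setminus Z$ we have $|\n P|_*^2\le q(n-1)\,v^{p+1}\mathcal R$.
\end{lemma}

\begin{proof}
Let $M=D^2u$, so that $\n v=M\nu$. Then
\begin{equation}\label{R}
v\mathcal R=\tr(GMAM)=v^{p-2}\big[\tr(GMGM)+q\la G\n v,\n v\ra\big].
\end{equation}
The symmetric matrix $G^{1/2}MG^{1/2}$ has rank at most $n-1$, hence
\begin{equation}\label{rank}
(\tr GM)^2\le(n-1)\tr(GMGM).
\end{equation}
Equation \eqref{eq} reads $v^{p-2}\big(\tr GM+q\la\nu,\n v\ra\big)=-f(u)$. Since $\n P=qv^q\n v+f(u)\n u$, $\la\nu,\n u\ra=v$ and $G\n u=0$, we find
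\[
\la\nu,\n P\ra=-v^q\tr GM,\qquad \la G\n P,\n P\ra=q^2v^{2q}\la G\n v,\n v\ra .
\]
Thus $|\n P|_*^2=qv^{2q}\big[(\tr GM)^2+q\la G\n v,\n v\ra\big]$, and the claim follows from \eqref{R} and \eqref{rank}.
\end{proof}

Next we combine stability with the linearized equation. As in \cite{DS,CRS,SV}, a truncation keeps the test functions away from $Z$. Testing with $H(\n u)$, rather than with $|\n u|$, makes the resulting constant independent of $H$.

\begin{proposition}[Caccioppoli inequality for $P$]\label{cacc}
Let $u$ be a stable solution. Then $P\in W^{1,2}_{loc}(\Om)$, $\n P=0$ a.e.\ on $Z$, and
\begin{equation}\label{cacc1}
\int_{\Om\setminus Z}\frac{|\n P|_*^2}{v^p}\,\eta^2\le q(n-1)\int_\Om v^p|\n\eta|_*^2
\end{equation}
for every $\eta\in W^{1,2}(\Om)$ with compact support.
\end{proposition}

\begin{proof}
Differentiating \eqref{eq} gives $\int\la A\n u_i,\n\vf\ra=\int f'(u)u_i\vf$ for Lipschitz $\vf$ with compact support in $\Om\setminus Z$. Let $\psi$ be another such function. Taking $\vf=H_i(\n u)\psi$ and summing over $i$, we get
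\begin{equation}\label{lin}
\int\la A\n v,\n\psi\ra+\int\mathcal R\psi=\int f'(u)v\psi .
\end{equation}
Assume first that $\eta$ is Lipschitz, and let $v_\e=(v-\e)_+$. We use $\psi=v_\e\eta^2$ in \eqref{lin} and $\vf=v_\e\eta$ in \eqref{stab}. Since
\[
\la A\n\vf,\n\vf\ra=\la A\n v,\n\psi\ra+v_\e^2\la A\n\eta,\n\eta\ra,
\]
we obtain
\[
\int_{\Om\setminus Z}\mathcal Rv_\e\eta^2\le\int_\Om v^p|\n\eta|_*^2+\e\int_\Om f'(u)v_\e\eta^2 .
\]
Letting $\e\to0$, monotone convergence and Lemma \ref{pointwise} give \eqref{cacc1}.

In particular $\chi_{\Om\setminus Z}\n P\in L^2_{loc}(\Om)$. The locally Lipschitz functions $\frac qp\max\{v,\e\}^p+F(u)$ converge uniformly to $P$. Their gradients equal $\n P$ on $\{v>\e\}$ and $f(u)\n u$ a.e.\ on $\{v\le\e\}$, so they converge to $\chi_{\Om\setminus Z}\n P$ in $L^2_{loc}$. This proves the first two assertions. Finally, \eqref{cacc1} extends to $\eta\in W^{1,2}$ by density and Fatou's lemma.
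\end{proof}

To exploit \eqref{cacc1} we must choose the primitive $F$ so that $F(u)$ is positive and controlled in $L^1$. The following lemma makes this possible.

\begin{lemma}\label{source}
Let $u$ be a solution and $\overline B_{2r}\subset\Om$. Then
\[
\fint_{B_{2r}}|u-m(r)|^p\le C\,\Phi(2r)^p,\qquad
r^p\fint_{B_r}f(u)\big(u-m(r)\big)\le C\,\Phi(2r)^p .
\]
\end{lemma}

\begin{proof}
Let $\bar u$ be the mean of $u$ on $B_{2r}$. As $f\ge0$, (T1) applies to $\bar u-u$. Together with Poincar\'e's inequality it gives $\bar u-m(r)\le C\Phi(2r)$. Moreover $m(r)-\bar u\le\fint_{B_r}|u-\bar u|\le C\Phi(2r)$. The first estimate follows from these bounds and Poincar\'e's inequality.

Now let $0\le\zeta\le1$ be a cut-off function supported in $B_{2r}$, with $\zeta=1$ on $B_r$ and $|\n\zeta|\le2/r$. Testing \eqref{eq} with $(u-m(r))_+\zeta$ we get
\[
\int_{B_r}f(u)\big(u-m(r)\big)\le\int_{B_{2r}}v^p+\frac Cr\int_{B_{2r}}v^q|u-m(r)| ,
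\]
and H\"older's inequality gives the second estimate.
\end{proof}

We say that a stable solution is \emph{normalized} if
\begin{equation}\label{norm}
\overline B_8(0)\subset\Om,\qquad\Phi(8)\le1,\qquad F(t)=1+\int_{m(4)}^tf .
\end{equation}
In this case $1\le F(u)\le1+f(u)(u-m(4))$ in $B_4$, by (iii). Hence $P\ge1$ in $B_4$, and Lemma \ref{source} yields
\begin{equation}\label{PL1}
\int_{B_4}P\le C .
\end{equation}
Furthermore $v^p=\frac pq(P-F(u))\le\frac pqP$ in $B_4$. Recalling the definition \eqref{exponents} of $b$, we deduce from \eqref{cacc1} that
\begin{equation}\label{cacc2}
b^2\int\frac{|\n P|_*^2}{P}\,\eta^2\le\int\big(P-F(u)\big)|\n\eta|_*^2
\end{equation}
for all $\eta\in W^{1,2}(B_4)$ with compact support.

\begin{lemma}\label{moser}
Let $u$ be a normalized stable solution. For $0\le t<b$ and $p\le s<s_*$,
\[
\int_{B_2}P^{s/p}\le C,\qquad \int_{B_2}P^{2t-1}|\n P|^2\le C .
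\]
\end{lemma}

\begin{proof}
We take $\eta=\zeta P^t$ in \eqref{cacc2}, with $\zeta\in C_c^\infty(B_4)$. This is allowed, and all the integrals are finite, because $P\ge1$ is continuous and belongs to $W^{1,2}(B_4)$. The triangle inequality gives
\[
(b-t)\,\big\|\zeta P^{t-\frac12}|\n P|_*\big\|_{L^2}\le\big\|P^{t+\frac12}|\n\zeta|_*\big\|_{L^2}.
\]
So a bound for $P$ in $L^{1+2t}$ on a ball implies a bound for $P^{t+1/2}$ in $W^{1,2}$ on any smaller ball. By Sobolev's inequality, $P$ is then bounded there in $L^{(1+2t)n/(n-2)}$ (in every $L^\sigma$ with $\sigma<\infty$, if $n=2$). Starting from \eqref{PL1}, finitely many steps of this Moser iteration, with radii between $2$ and $4$, prove both estimates.
\end{proof}

We can now prove the main estimate of this section.

\begin{proposition}[Higher integrability of the gradient]\label{higher}
Let $u$ be a stable solution, let $p\le s<s_*$ and let $\overline B_{2r}\subset\Om$. Then
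\begin{equation}\label{RH}
r\Big(\fint_{B_r}v^s\Big)^{1/s}\le C\,\Phi(2r).
\end{equation}
If $\overline B_{8r}\subset\Om$, then
\begin{equation}\label{growth}
\Phi(r)\le C\big(m(2r)-m(4r)\big)\le C\fint_{B_{8r}}|u| .
\end{equation}
\end{proposition}

\begin{proof}
Lemma \ref{moser} and Remark \ref{scaling} give \eqref{RH} with $\Phi(4r)$ on the right-hand side. Covering $B_r$ with smaller balls, we get \eqref{RH} as stated. Since $s_*>p$, we may apply (T3) to $v$, and then (T2) to $u-m(4r)$ in $B_{4r}$:
\[
\Phi(r)\le Cr\Big(\fint_{B_{2r}}v^\sigma\Big)^{1/\sigma}\le C\big(m(2r)-m(4r)\big).
\]
Finally $m(2r)\le\fint_{B_{2r}}|u|$, while $-m(4r)\le C\fint_{B_{8r}}|u|$ by (T1) applied to $-u$.
\end{proof}

\section{The borderline dimension}\label{border}

If $s_*>n$, then \eqref{RH} already gives a H\"older estimate. Throughout this section we assume instead that $s_*=n$, that is,
\begin{equation}\label{crit}
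2bp=n-p-2>0 .
\end{equation}
Proposition \ref{higher} is then compatible with a logarithmic singularity. To rule it out we use the limiting exponent $t=b$, together with the term $F(u)$ in \eqref{cacc2}, which has been discarded so far.

\begin{lemma}\label{endpoint}
Assume \eqref{crit} and let $u$ be a normalized stable solution. Then
\begin{equation}\label{gain}
\int_{B_1}F(u)\,|\n P^b|^2\le C
\end{equation}
and
\begin{equation}\label{morrey}
\Phi(r)\le C\qquad\text{for }0<r\le1 .
\end{equation}
\end{lemma}

\begin{proof}
We have $P^{2b}|\n P|\le P^{2t-1}|\n P|^2+P^{1+4b-2t}$, and $1+4b-2t<n/p$ if $t<b$ is close to $b$. Hence Lemma \ref{moser} gives
\begin{equation}\label{errors}
\int_{B_2}\big(P^{2b}|\n P|+P^{1+2b}\big)\le C .
\end{equation}
Fix $\zeta\in C_c^\infty(B_2)$ with $\zeta=1$ on $B_1$. For $k\ge1$ let $\eta=\zeta\min\{P,k\}^b$. Then, almost everywhere,
\[
|\n\eta|_*^2\le b^2\zeta^2P^{2b-2}|\n P|_*^2\,\chi_{\{P<k\}}+C\big(P^{2b-1}|\n P|+P^{2b}\big)\chi_{B_2}.
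\]
We insert this in \eqref{cacc2}. The integral of $b^2\zeta^2P^{2b-1}|\n P|_*^2$ over $\{P<k\}$ appears on both sides and cancels. Using \eqref{errors}, we are left with
\begin{equation}\label{two}
\int_{B_1\cap\{P<k\}}F(u)P^{2b-2}|\n P|^2+k^{2b}\int_{B_1\cap\{P\ge k\}}\frac{|\n P|^2}{P}\le C,
\end{equation}
where $C$ does not depend on $k$. For large $k$ this is \eqref{gain}.

Now let $w=(\sqrt P-\sqrt k)_+$. By \eqref{two} and \eqref{errors}, $\int_{B_1}(|\n w|^2+w^2)\le Ck^{-2b}$. Sobolev's inequality gives
\[
k\,\big|B_1\cap\{P>4k\}\big|^{\frac{n-2}{n}}\le Ck^{-2b},
\]
which by \eqref{crit} means $|B_1\cap\{P>4k\}|\le Ck^{-n/p}$. Therefore, for $r\le1$,
\[
\int_{B_r}P\le4r^{-p}|B_r|+C\int_{r^{-p}}^\infty k^{-n/p}\,dk\le Cr^{n-p},
\]
and \eqref{morrey} follows.
\end{proof}

The next step shows that $\Phi$ cannot stay bounded away from zero over many scales. If it did, $F(u)$ would be at least of order $|x|^{-p}$, and \eqref{gain} would contradict a Hardy inequality.

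\begin{proposition}[Decay of the energy]\label{decay}
Assume \eqref{crit}. There is $\rho\in(0,1)$, depending only on $n,p,H$, such that every normalized stable solution satisfies $\Phi(r)\le\frac12$ for some $r\in[\rho,1]$.
\end{proposition}

\begin{proof}
Suppose that $\Phi>\frac12$ on $[\rho,1]$. We shall reach a contradiction if $\rho$ is small. None of the constants below depends on $\rho$.

\emph{Step 1: growth of the minimum.} By \eqref{growth}, there is $c_1>0$ such that $m(r/2)-m(r)\ge c_1$ for $4\rho\le r\le1$. Hence, for every integer $j\ge1$,
\begin{equation}\label{mj}
m(2^{-j}r)\ge m(r)+jc_1\qquad\text{if }2^{j+1}\rho\le r\le1 .
\end{equation}

\emph{Step 2: a lower bound for $f$.} We claim that there are $J\in\mathbb N$ and $L,c>0$ such that
\begin{equation}\label{flow}
f\big(m(r)+L\big)\ge c\,r^{-p}\qquad\text{if }2^{J+1}\rho\le r\le\tfrac12 .
\end{equation}
For $r\le\frac12$ let $U(x)=u(rx)-m(r)$ and $g(t)=r^pf(m(r)+t)$. Then $-\Delta_p^HU=g(U)$, and $U\ge0$ in $B_1$. By \eqref{morrey} and Lemma \ref{source},
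\begin{equation}\label{U}
\|U\|_{W^{1,p}(B_1)}\le C,\qquad\int_{B_1}g(U)\,U\le C .
\end{equation}
Let $h$ minimize $\int_{B_1}H(\n h)^p$ in $U+W_0^{1,p}(B_1)$. Then $\Delta_p^Hh=0$ and $\|h\|_{W^{1,p}(B_1)}\le C$. By (T1), $h\le C_2$ in $B_{1/2}$ for some constant $C_2$. Choose $J\ge1$ with $Jc_1\ge C_2+1$. If $r\ge2^{J+1}\rho$, then \eqref{mj} shows that
\[
\psi=\min\{(U-h)_+,1\}\in W_0^{1,p}(B_1)
\]
equals $1$ on $B_{2^{-J}}$. Thus $\int|\n\psi|^p\ge c$ by Poincar\'e's inequality.

Let $S=|\n U|+|\n h|$. Testing the equations for $U$ and $h$ with $\psi$ and using \eqref{mono}, we get
\[
\int_{B_1}g(U)\ge\int_{B_1}\la a(\n U)-a(\n h),\n\psi\ra\ge c\int_{\{\n\psi\ne0\}}S^{p-2}|\n\psi|^2\ge c_3>0 .
\]
For $p\ge2$ the last inequality holds because $S\ge|\n\psi|$. For $p<2$ it follows from H\"older's inequality, since $\int_{B_1}S^p\le C$. On the other hand, $g$ is nondecreasing, so \eqref{U} gives
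\[
\int_{B_1}g(U)\le|B_1|\,g(L)+\frac CL\qquad\text{for all }L>0 .
\]
Choosing $L$ with $C/L\le c_3/2$, we obtain \eqref{flow}.

\emph{Step 3: a lower bound for $F(u)$.} Choose $K\in\mathbb N$ with $Kc_1\ge L+1$, and set
\[
\rho_1=2^{J+1}\rho,\qquad\rho_2=2^{-K-1},\qquad D=\{\rho_1<|x|<\rho_2\}.
\]
We may assume $2\rho_1<\rho_2$. Given $x\in D$, let $r=2^K|x|$. By \eqref{mj}, $u(x)\ge m(r)+L+1$. Since $m(r)\ge m(4)$, it follows from \eqref{norm}, (iii) and \eqref{flow} that
\begin{equation}\label{Flow}
P(x)\ge F(u(x))\ge f\big(m(r)+L\big)\ge c\,|x|^{-p}\qquad\text{in }D .
\end{equation}

\emph{Step 4: conclusion.} Fix $\zeta\in C_c^\infty(B_{\rho_2})$ with $\zeta=1$ on $B_{\rho_2/2}$, and let $w=\zeta P^b$. By \eqref{Flow}, \eqref{gain} and \eqref{errors},
\[
\int_D|x|^{-p}|\n w|^2\le C .
\]
We apply the divergence theorem in $D$ to the field $w^2|x|^{-p-2}x$. The flux vanishes on the outer sphere and is nonpositive on the inner one, so
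\[
(n-p-2)\int_D\frac{w^2}{|x|^{p+2}}\le2\int_D\frac{|w||\n w|}{|x|^{p+1}} .
\]
The Cauchy--Schwarz inequality now gives $\int_Dw^2|x|^{-p-2}\le C$. However, by \eqref{Flow} and \eqref{crit}, we have $w^2|x|^{-p-2}\ge c|x|^{-n}$ for $\rho_1<|x|<\rho_2/2$. Hence $\log\frac{\rho_2}{2\rho_1}\le C$, which is false if $\rho$ is small enough.
\end{proof}

\section{H\"older estimates and their optimality}\label{final}

We now put together the results of the last two sections.

\begin{theorem}[Interior H\"older estimate]\label{main}
Assume {\rm(i)--(iii)} and \eqref{range}. There are $\alpha\in(0,1)$ and $C$, depending only on $n$, $p$ and $H$, such that every stable solution of \eqref{eq} satisfies
\begin{equation}\label{scaled}
r^\alpha[u]_{C^\alpha(\overline B_r)}\le C\,\Phi(2r)\qquad\text{whenever }\overline B_{2r}\subset\Om .
\end{equation}
If $\Om=B_1$, then \eqref{holder} holds.
\end{theorem}

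\begin{proof}
Recall that \eqref{range} means $s_*\ge n$. If $s_*>n$, then \eqref{scaled} follows from Morrey's inequality and \eqref{RH}, with $\max\{n,p\}<s<s_*$.

Let $s_*=n$, and consider any ball $\overline B_{r_0}\subset\Om$. By Proposition \ref{decay} and Remark \ref{scaling}, there are radii $r_j$ such that
\[
\frac\rho8\,r_j\le r_{j+1}\le\frac18\,r_j,\qquad\Phi(r_{j+1})\le\frac12\,\Phi(r_j).
\]
Define $\alpha$ by $(\rho/8)^\alpha=\frac12$. For $r_{j+1}\le r\le r_j$ we get
\[
\Phi(r)\le C\,\Phi(r_j)\le C\,2^{-j}\Phi(r_0)\le C\Big(\frac r{r_0}\Big)^\alpha\Phi(r_0).
\]
As the centre is arbitrary, Morrey's Dirichlet growth theorem gives \eqref{scaled}.

In both cases, \eqref{holder} follows from \eqref{scaled} and \eqref{growth} by covering $\overline B_{1/2}$ with small balls.
\end{proof}

The theorem has the following consequences for solutions that are bounded from below.

\begin{corollary}[Harnack inequality and universal bound]\label{harnack}
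Assume {\rm(i)--(iii)} and \eqref{range}. Let $u\ge0$ be a stable solution and $\overline B_{16r}\subset\Om$. Then
\[
\max_{\overline B_r}u\le C\,m(r),\qquad f(m(r))\le C\,\frac{m(r)^{p-1}}{r^p}.
\]
In particular, a stable solution in $\R^n$ that is bounded from below is constant.
\end{corollary}

\begin{proof}
By \eqref{growth}, $\Phi(2r)\le Cm(4r)\le Cm(r)$. The first inequality then follows from \eqref{scaled}. Testing \eqref{eq} with a cut-off function gives
\[
f(m(r))|B_r|\le\frac Cr\int_{B_{2r}}v^q\le Cr^{n-p}\Phi(2r)^q,
\]
which proves the second one. For the last assertion, apply the first inequality to $u-\inf u$ and let $r\to\infty$.
\end{proof}

\begin{remark}[Extremal solutions]\rm
Assume \eqref{range}. Let $f$ satisfy (iii) and $f(t)/t^{p-1}\to+\infty$ as $t\to+\infty$. Consider the nonnegative stable solutions of $-\Delta_p^Hu=\lambda f(u)$ in $\Om$, with $\lambda$ in a compact subset of $(0,+\infty)$. By Corollary \ref{harnack} they are locally uniformly bounded, and so they are precompact in $C^1_{loc}(\Om)$ by \cite{DB,To}. Every pointwise limit of such solutions is therefore a $C^1$ solution in $\Om$. This applies to the extremal solution of the Gelfand problem, which is the increasing limit of the stable branch.
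\end{remark}

We conclude by showing how close \eqref{range} is to the best possible condition. The example below is a regularization of the singular logarithmic solution, whose stability threshold in the Euclidean case was found in \cite{GPP}.

\begin{theorem}[Optimal dimension]\label{optimal}
Let $H$ satisfy {\rm(i)} and {\rm(ii)}.
\begin{enumerate}
\item If \eqref{bad} holds, there are stable solutions in $B_1$, with nonlinearities satisfying {\rm(iii)}, which are bounded in $L^1(B_1)$ and whose values at the origin tend to $+\infty$.
\item If $\dist(p,\mathbb Z)\ge\frac4{p-1}$, then an estimate \eqref{holder} with $\alpha$ and $C$ independent of $u$ and $f$ holds if and only if $n<p+\frac{4p}{p-1}$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Let $T=1+\ho(x)^{p'}$ and $u=-\frac1{p'}\log T\in C^1(\R^n)$. By \eqref{dual},
\[
\nu=-\frac x{\ho(x)},\qquad v^p=T^{-q}-T^{-p},\qquad a(\n u)=v^q\nu=-T^{-q}x .
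\]
Since $\la x,\n T\ra=p'(T-1)$, we get
\[
-\Delta_p^Hu=(n-p)T^{-q}+pT^{-p}=f(u),\qquad f(t)=(n-p)e^{pt}+pe^{pp't},
\]
and $f$ satisfies (iii). Let $\vf$ be Lipschitz with compact support. Testing the equation with $2p\vf^2$ and using Young's inequality,
\[
2p\int f(u)\vf^2=4p\int v^q\vf\la\nu,\n\vf\ra\le q\int v^{p-2}\la\nu,\n\vf\ra^2+4pp'\int v^p\vf^2 .
\]
The first term on the right is at most $\int\la A\n\vf,\n\vf\ra$. Moreover, since $pp'=p+p'$,
\[
2pf(u)-4pp'v^p-f'(u)=p(n-p-4p')\,T^{-q}+p(p+3p')\,T^{-p},
\]
which is positive under \eqref{bad}. So $u$ is stable. By Remark \ref{scaling}, so are the functions
\[
u_R(x)=u(Rx)+\log R=-\frac1{p'}\log\big(R^{-p'}+\ho(x)^{p'}\big),\qquad R\ge1 .
\]
They are bounded in $L^1(B_1)$, and $u_R(0)=\log R$.

(2) Suppose that $n$ satisfies neither \eqref{range} nor \eqref{bad}. Then $n\ge3$ and
\[
-\frac4{n-1}<n-4-p<\frac4{p-1}.
\]
The first inequality forces $n>p+2$, and therefore $|n-4-p|<\frac4{p-1}$. This contradicts the assumption on $p$. Thus every dimension is covered either by Theorem \ref{main} or by part (1).
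\end{proof}

\begin{remark}\rm
For any $p$, the last argument shows that a dimension left undecided satisfies $|n-4-p|<\frac4{p-1}$. For $p\ge9$ there is at most one such integer. The exponents $p\in(1,R)$ excluded in part (2) form a set of measure $O(\log R)$ as $R\to\infty$.
\end{remark}

\end{document}
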